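\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_N}
\newcommand{\OO}{\mathcal O}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\End}{\operatorname{End}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[The Yangian decomposition at arbitrary coupling]
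{The Yangian decomposition of the Fock module of the affine Lie algebra $\sll$ at an arbitrary coupling constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fock module of $\sll$ is decomposed into indecomposable submodules of the Yangian $Y(\gl_N)$ for every value of the coupling constant, including the resonant values at which the Jack($\gl_N$) symmetric functions have poles. Apart from two exceptional values the decomposition is unique, and the eigenvectors of the Gelfand-Zetlin algebra are exactly the integral forms of these functions. Every singular eigenvector generates a full Weyl module. This determines all irreducible submodules and the socle and head of each summand. At the resonant values the summands and the irreducible submodules correspond to the connected and the irreducible components of a graded Hilbert scheme of the singularity $\C^2/\Z_N$.
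\end{abstract}

\maketitle

\section{Introduction}

The level-one modules of $\sll$ have been known to carry a Yangian symmetry since the works \cite{HHTBP} and \cite{Sch}. In 1997 Uglov \cite{U}, building on \cite{TU}, constructed a family of actions of $Y(\gl_N)$ on the Fock module $F$. The family depends on the coupling constant $\beta$ of the spin Sutherland model. For $\beta>0$ he proved that $F$ is a direct sum of irreducible tensor products of fundamental modules, labelled by the coordinate configurations. He also proved that the Gelfand-Zetlin algebra $A(\gl_N)$ is diagonal in the basis of the Jack($\gl_N$) symmetric functions $P_\la$, which are limits of Macdonald functions at an $N$th root of unity.

Over the field of rational functions in the parameters, this action was later identified with the action on the equivariant homology of cyclic quiver varieties \cite{Ko}; see also \cite{Nag,BBT}. Decompositions and Gelfand-Zetlin bases at other levels were obtained in \cite{U2} and recently in \cite{BMRT}. In these results the Gelfand-Zetlin algebra acts semisimply. That property fails on $F$ when $\kappa=\beta^{-1}$ is a rational number with $-N<\kappa<0$. We call these values {\em resonant}. At such a value the functions $P_\la$ acquire poles, and different coordinate configurations share their eigenvalues. For ordinary Jack polynomials a family which stays regular at negative rational parameters was studied in \cite{FJMM}, and Jordan blocks of a different origin were described in \cite{SeV}.

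In the present article we extend the Fock space theorem of \cite{U} to all $\kappa\in\C$. The two values $\kappa=0,-N$ are treated separately in Proposition \ref{p:exc} and are excluded for the rest of this introduction. Give the square $(i,j)$ of a partition the colour $j-i \bmod N$ and the height $i-1-\kappa(j-i)/N$. Call two partitions {\em isospectral} if they have equally many squares of each colour and height.

First, we find all eigenvectors of $A(\gl_N)$ (Theorem \ref{t:eigen}). An explicit multiple $J_\la$ of $P_\la$ is regular and non-zero for every $\kappa$, and $J_\la=J_\mu$ exactly when $\la$ and $\mu$ are isospectral. Every eigenvector is proportional to some $J_\la$. Moreover, each generalized eigenspace is the regular representation of a local algebra.

Next, we prove that every singular vector among the $J_\la$ generates the largest module it possibly could, namely the whole Weyl module with its Drinfeld polynomials (Theorem \ref{t:weyl}). In particular each of Uglov's components has a limit at a resonant value, and this limit is the tensor product of the same fundamental modules in a suitable order. The limits may intersect or coincide.

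Our main result is Theorem \ref{t:main}. Call two partitions {\em linked} if one is obtained from the other by adding or removing squares of non-zero colours and by passing to isospectral partitions. Then $F$ is a direct sum of indecomposable, pairwise non-isomorphic submodules $F_C$ labelled by the linkage classes $C$, and it has no other decomposition into indecomposables. We determine the socle and the head of each $F_C$ and its class in the Grothendieck group. One might expect the $F_C$ to be the generalized eigenspaces of the centre of the Yangian, as they are for $\beta>0$. Example \ref{ex:centre} shows that this is false.

Finally, we give a geometric description at the resonant values (Theorems \ref{t:jordan} and \ref{t:hilb}). The generalized eigenspaces of $A(\gl_N)$ are cohomology rings of graded Hilbert schemes of the plane. The summands $F_C$ correspond to the connected components of a graded Hilbert scheme of $\C^2/\Z_N$, and the irreducible submodules to its irreducible components. The dimension of a connected component gives the largest Jordan block of the Sutherland Hamiltonian on the corresponding summand.

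Several of our tools are adapted from earlier work. Residue forms of the Pieri rule go back to Kerov \cite{Ke}, and for cyclic quivers they appear in \cite{Ne,Ko}. Our cyclic vector is the algebraic counterpart of the Whittaker vector of \cite{FT,ScV}. The use of the class of the diagonal is due to Ellingsrud and Str{\o}mme \cite{ES}; compare \cite{MN}. That specializing the parameters should lead to the cohomology of fixed loci is Nakajima's principle \cite{Na}, and the Hilbert schemes of $\C^2/\Z_N$ are related to standard modules in \cite{Na2}. The proofs in Sections 3--6 are algebraic and do not use quiver varieties. We do not describe the whole lattice of submodules of $F_C$, and we add nothing to the results of \cite{U} on the basic module.

\section{The Yangian action on the Fock space}

In this section we fix the notation and state the known results on which we rely.

\subsection{Preliminary notations}
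Let $N\geq2$ and $\kappa=\beta^{-1}$. Put
\[
\e_1=1+\kappa/N,\qquad \e_2=-\kappa/N,\qquad \gamma=N\beta+1=-\e_1/\e_2 .
\]
We call $\kappa=0$ and $\kappa=-N$ the {\em exceptional} values. A point $s=(i,j)\in\Z^2$ has {\em colour} $j-i\bmod N$ and {\em height} $\chi(s)=(i-1)\e_1+(j-1)\e_2$. For a partition $\la$, identified with its diagram, put
\[
a_\la(s)=\la_i-j,\qquad l_\la(s)=\la'_j-i,\qquad h_\la(s)=a_\la(s)+l_\la(s)+1 .
\]
Let $\Add_c(\la)$ and $\Rem_c(\la)$ be the sets of addable and removable squares of colour $c$. For $n=(n_0,\dots,n_{N-1})$ let $\Pi_n$ be the set of partitions with $n_c$ squares of each colour $c$. We write $1_c$ for the $c$th unit vector.

For $s\in\la$ write $a,l,h$ for the three numbers above. If $N$ divides $h$, put
\begin{equation}\label{eq:xi}
\begin{aligned}
\xi_\la(s)&=l+1+\kappa h/N=\e_1(l+1)-\e_2a,\\
\xi'_\la(s)&=l+\kappa h/N=\e_1l-\e_2(a+1).
\end{aligned}
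\end{equation}
Otherwise put $\xi_\la(s)=\xi'_\la(s)=1$. Let $b_\la(s)=\xi_\la(s)/\xi'_\la(s)$. Let $\xi_\la$ and $\xi'_\la$ be the products over all $s\in\la$, and let $\Xi_\la=\xi_\la\xi'_\la$.

\subsection{Jack($\gl_N$) symmetric functions}
The Fock space $F$ is the space of symmetric functions. Let $F_n$ be the span of the Schur functions $s_\la$ with $\la\in\Pi_n$. The generator $f_c$ of $\sll$ adds a square of colour $c$ to the label of a Schur function in all possible ways, and $e_c$ removes one. Thus $\sum_cf_c$ is multiplication by $p_1$ and $\sum_ce_c=\partial/\partial p_1$.

We write $Y=Y(\gl_N)$ and use the conventions of \cite[Section 5]{U}. The generating series are $T_{ab}(u)$, and $T^{(1)}_{ab}=E_{ba}\in\gl_N$. The algebra $A=A(\gl_N)$ is generated by the coefficients of the quantum minors $A_1(u),\dots,A_N(u)$, and those of $A_N(u)$ are central. A vector is {\em singular} if it is annihilated by all $T_{ab}(u)$ with $a>b$. The fundamental module $V_{(1^c)}(h)$ has the $c$th Drinfeld polynomial $u+h-c+1$, and the others equal to $1$. Isomorphisms with tensor products of fundamental modules are understood up to an automorphism $T_{ab}(u)\mapsto f(u)T_{ab}(u)$.

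The {\em coordinate configuration} of $\la$ is the sequence $m=(m_i)$ defined by $1\leq\la_i-i+1+Nm_i\leq N$. Two partitions have the same configuration if and only if they have the same squares of colour $0$. We identify a configuration with the finite set of partitions which have it. Its smallest element $\la(m)$ is the only one without removable squares of non-zero colour.

The following facts are proved in \cite[Sections 9.4, 10 and 11.2--11.3]{U}.

\smallskip
(U1) The algebra $Y$ acts on $F$ for all $\kappa\in\C$ and preserves $n_0$. By construction the matrix elements in the Schur basis are polynomials in $\kappa$. The subalgebra $\ssl_N$ acts through $e_c,f_c$ with $c\neq0$.

(U2) Let $P_\la$ be the limit as $p\to1$ of the Macdonald function $P_\la(\omega p,\omega p^\gamma)$, where $\omega$ is a primitive $N$th root of unity. The $P_\la$ with $\la\in\Pi_n$ form a basis of $\C(\kappa)\otimes F_n$ which is unitriangular in the Schur basis and regular at the exceptional values. For the bilinear form $\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la\gamma^{-\#\{i:\,\la_i>0,\ N|\la_i\}}$ one has $\langle P_\la,P_\mu\rangle=\delta_{\la\mu}\,\xi'_\la/\xi_\la$.

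(U3) For $1\leq c\leq N$ one has $A_c(u)P_\la=B_c(u)B_0(u)^{-1}P_\la$, where
\begin{equation}\label{eq:eig}
B_c(u)=\prod_{s\in\la\text{ of colour }c}\frac{u+\chi(s)+\kappa c/N}{u+\chi(s)+\kappa c/N+1}\qquad(0\leq c\leq N).
\end{equation}
This is the eigenvalue formula of \cite[Section 10.3]{U}, rewritten by adding the squares of $\la$ one at a time.

(U4) Let $\beta>0$ and $m=((r_1)^{p_1}(r_2)^{p_2}\dots)$. The span $F(m)$ of the $P_\la$ with $\la\in m$ is an irreducible submodule with singular vector $P_{\la(m)}$, and
\begin{equation}\label{eq:uglov}
F(m)\cong\bigotimes_{k:\,p_k<N}V_{(1^{p_k})}(\kappa r_k-1+p_1+\dots+p_k).
\end{equation}

Since $N\geq2$, the operator $\partial/\partial p_1$ is adjoint to $p_1$. The spaces $F_n$ are mutually orthogonal, so $e_c$ is adjoint to $f_c$. Let $\mu=\la\cup\s$, where $\s\in\Add_c(\la)$. By the limit of the Pieri rule \cite[VI (6.24)]{Mac} and by (U2), the coefficient of $P_\mu$ in $f_cP_\la$ and that of $P_\la$ in $e_cP_\mu$ are respectively
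\begin{equation}\label{eq:pieri}
\prod_{s\text{ above }\s}\frac{b_\mu(s)}{b_\la(s)}\qquad\text{and}\qquad\prod_{s\text{ left of }\s}\frac{b_\la(s)}{b_\mu(s)} .
\end{equation}
All other matrix elements of $e_c,f_c$ in this basis vanish.

The algebra $Y$ is generated by $\gl_N$ and the coefficients of $T_{11}(u)=A_1(u)$. It follows that the form is contravariant: $T_{ab}(u)$ is adjoint to $T_{ba}(u)$.

\subsection{The operators $D_{c,k}$}
Let $\OO=\C[\kappa,(\e_1\e_2)^{-1}]$ and $F_\OO=\OO\otimes F$. The form is $\OO$-valued on $F_\OO$, and it is non-degenerate at every non-exceptional $\kappa$. Define
\[
D_{c,k}(\la)=\sum_{s\in\la\text{ of colour }c}\chi(s)^k\qquad(c\in\Z/N\Z,\ k\geq0).
\]
Let $R$ be the polynomial ring over $\OO$ in the symbols $D_{c,k}$, graded by $\deg D_{c,k}=k$. It acts on $\C(\kappa)\otimes F$ by $gP_\la=g(\la)P_\la$. Let $R_n$ be its image in the ring of functions $\Pi_n\to\OO$.

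\begin{lemma}\label{l:R}
The algebras $R$ and $\OO\otimes A$ have the same image in $\End(\C(\kappa)\otimes F)$. In particular $R$ preserves $F_\OO$. The operators $D_{0,k}$ commute with $Y$.
\end{lemma}

\begin{proof}
By \eqref{eq:eig}, a square of colour $0$ contributes $\kappa v^{-2}+O(v^{-3})$ to $\log A_N(u)$, where $v=u+\chi(s)$. So the coefficient of $u^{-k-2}$ in $\log A_N(u)$ is $(-1)^k(k+1)\kappa D_{0,k}$ plus a $\C[\kappa]$-linear combination of the $D_{0,k'}$ with $k'<k$. Likewise, for $0<c<N$, the coefficient of $u^{-k-1}$ in $\log A_c(u)$ is $\pm D_{c,k}$ plus a combination of the $D_{c,k'}$ with $k'<k$ and of the $D_{0,k'}$. These triangular relations can be inverted over $\OO$.
\end{proof}

For a polynomial $\varphi(u)$ put
\[
f_c[\varphi]=\varphi(\ad D_{c,1})f_c,\qquad e_c[\varphi]=\varphi(1-\ad D_{c,1})e_c .
\]
These operators preserve $F_\OO$. They are obtained from $f_c$ and $e_c$ by multiplying the matrix elements \eqref{eq:pieri} by $\varphi(\chi(\s))$ and $\varphi(\chi(\s)+1)$ respectively.

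Filter $Y$ by $\deg T_{ab}^{(k+1)}=k$. Then $\gr Y=U(\gl_N[t])$; see \cite[Chapter 1]{Mo}.

\begin{lemma}\label{l:tri}
Let $\kappa$ be a non-exceptional number and $c\neq0$. Then $f_c[u^k]$ and $e_c[u^k]$ are images of elements of $Y_{\leq k}$. Suppose $v\in F$ is an eigenvector of $A$ with $e_cv=0$ for all $c\neq0$. Then $v$ is singular, and $Y_{\leq k}v$ is spanned by the vectors
\begin{equation}\label{eq:mono}
f_{c_r}[u^{k_r}]\cdots f_{c_1}[u^{k_1}]v,\qquad c_i\neq0,\quad k_1+\dots+k_r\leq k .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $u^{-k-1}$ in $\log A_c(u)$ has symbol $t^k(E_{11}+\dots+E_{cc})$. For $k=1$ it acts as $D_{c,1}+(\kappa c/N+\frac12)D_{c,0}-D_{0,1}-\frac12D_{0,0}$. Iterated commutators with this element give lifts of $f_c[u^k]$ and $e_c[u^k]$ with symbols $\pm t^kE_{c+1,c}$ and $\pm t^kE_{c,c+1}$.

By the Poincar\'e--Birkhoff--Witt theorem, $Y_{\leq k}$ is therefore spanned by products of total degree at most $k$ of the following form: a monomial in the $f$'s, times an element of $A$, times a monomial in the $e$'s. All $e_c[u^k]$ annihilate $v$, which gives \eqref{eq:mono}. So no weight of $Yv$ is higher than that of $v$, and $v$ is singular.
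\end{proof}

\subsection{Weyl modules}
To the module $V_{(1^c)}(h)$ with $0<c<N$ attach the {\em segment} $\{h-c+1,\dots,h-1,h\}$. Two segments are in {\em special position} if their union is a segment which differs from both and has at most $N$ elements.

\begin{prop}\label{p:known}\mbox{}

{\em (i) (\cite[Section 1.5]{CL})} Let $\varpi=\sum\varpi_c\omega_c$ be a dominant weight in the root lattice of $\ssl_N$. Let $W(\varpi)$ be the universal finite-dimensional $\ssl_N[t]$-module generated by a vector of weight $\varpi$ annihilated by $\mathfrak n^+[t]$ and $t\mathfrak h[t]$. Its dimension is $\prod_c\binom Nc^{\varpi_c}$. It is isomorphic to the $\ssl_N[t]$-submodule of the basic module of $\sll$ generated by the extremal vector of weight $\Lambda_0+\varpi-\frac12(\varpi,\varpi)\delta$.

{\em (ii) (\cite{TG})} Every finite family of fundamental $Y$-modules can be ordered so that their tensor product is generated by its highest vector. Every finite-dimensional module generated by a singular eigenvector of $A$ with the same Drinfeld polynomials is a quotient of this product, which is called the {\em Weyl module}.

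{\em (iii) (\cite{NT,TG})} A tensor product of fundamental modules is irreducible if and only if no two of their segments are in special position.
\end{prop}

\section{The integral form of the Jack($\gl_N$) symmetric functions}

In this section $\kappa$ is an indeterminate. Our aim is to show that $\OO\otimes F_n$ is a free $R_n$-module of rank one.

\subsection{The Pieri rule in terms of residues}
We write $\delta(P)=1$ if the statement $P$ is true and $\delta(P)=0$ otherwise. Let $I_1(\la)$ be the number of pairs of squares $(s,s')$ of $\la$ such that $s$ lies in an earlier column than $s'$ and the colour of $s$ is the colour of $s'$ plus $1$. Put
\[
I(\la)=I_1(\la)+\sum_{(i,j)\in\la}\bigl(\lfloor i/N\rfloor+\delta(i\equiv1\bmod N)\bigr).
\]

\begin{df}
The {\em integral form} of $P_\la$ is $J_\la=(-1)^{I(\la)}\xi_\la P_\la$.
\end{df}

By (U2) we have $\langle J_\la,J_\mu\rangle=\delta_{\la\mu}\Xi_\la$. Introduce the rational functions
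\[
G_c(\la;u)=\prod_{s\in\Add_c(\la)}(u-\chi(s))\prod_{s\in\Rem_c(\la)}(u-\chi(s)-1)^{-1}.
\]
Denote by $\la^{(c)}$ the set of squares of $\la$ of colour $c$. Induction on $|\la|$ gives
\begin{equation}\label{eq:G}
G_c(\la;u)=u^{\delta_{c0}}\,
\frac{\prod_{s\in\la^{(c+1)}}(u-\chi(s)-\e_1)\prod_{s\in\la^{(c-1)}}(u-\chi(s)-\e_2)}
{\prod_{s\in\la^{(c)}}(u-\chi(s))(u-\chi(s)-1)} .
\end{equation}
For $\la\in\Pi_n$ the degree $d_c$ of $G_c$ is the eigenvalue of $[e_c,f_c]$ on $F_n$. Taking logarithms in \eqref{eq:G}, we see that on $\Pi_n$
\begin{equation}\label{eq:Gexp}
G_c(\la;u)^{\pm1}=u^{\pm d_c}\Bigl(1+\sum_{k\geq1}r^\pm_k(\la)u^{-k}\Bigr),\qquad r_k^\pm\in R,\quad\deg r_k^\pm\leq k .
\end{equation}

\begin{prop}\label{p:res}
For $\la\in\Pi_n$, and with the sign $\pm$ equal to $(-1)^{n_{c-1}+\delta_{c0}}$,
\begin{align*}
f_c[\varphi]J_\la&=\pm\sum_{\s\in\Add_c(\la)}\Res_{u=\chi(\s)}\frac{\varphi(u)}{G_c(\la;u)}\;J_{\la\cup\s},\\
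e_c[\varphi]J_\la&=\pm\sum_{\s\in\Rem_c(\la)}\Res_{u=\chi(\s)+1}\varphi(u)G_c(\la;u)\;J_{\la\setminus\s}.
\end{align*}
\end{prop}

\begin{proof}
The poles involved are simple, so we may take $\varphi=1$. Let $\s=(i,j)\in\Add_c(\la)$, $\mu=\la\cup\s$ and $z=\chi(\s)$. By \eqref{eq:pieri}, the coefficient of $\xi_\mu P_\mu$ in $f_c(\xi_\la P_\la)$ and that of $\xi_\la P_\la$ in $e_c(\xi_\mu P_\mu)$ are
\begin{equation}\label{eq:two}
\prod_{\text{left}}\frac{\xi_\la(s)}{\xi_\mu(s)}\prod_{\text{above}}\frac{\xi'_\la(s)}{\xi'_\mu(s)}
\qquad\text{and}\qquad
\prod_{\text{left}}\frac{\xi'_\mu(s)}{\xi'_\la(s)}\prod_{\text{above}}\frac{\xi_\mu(s)}{\xi_\la(s)} .
\end{equation}
For $(k,k')\in\Z^2$ put $[k,k']_u=u-\chi(k,k')$ if this point has colour $c$, and $[k,k']_u=1$ otherwise. For $s=(k,j)$ with $k<i$, formula \eqref{eq:xi} gives
\[
\xi'_\la(s)=[k+1,\la_k+1]_z,\qquad \xi'_\mu(s)=[k,\la_k+1]_z ,
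\]
and the same with $\xi,z+1$ in place of $\xi',z$. For $s=(i,k)$ with $k<j$ it gives
\[
\xi_\la(s)=\pm[\la'_k+1,k+1]_z,\qquad\xi_\mu(s)=\pm[\la'_k+1,k]_z ,
\]
and the same with $\xi',z+1$ in place of $\xi,z$. Here the sign is minus exactly when the point in the bracket has colour $c$. The following products telescope:
\[
L(u):=\prod_{k<j}\frac{[\la'_k+1,k]_u}{[\la'_k+1,k+1]_u}\prod_{k<i}\frac{[k,\la_k+1]_u}{[k+1,\la_k+1]_u}
=\frac{G_c(\la;u)}{u-z}=(u-z-1)G_c(\mu;u).
\]
So the two expressions \eqref{eq:two} are $(-1)^\nu L(z)^{-1}$ and $(-1)^\nu L(z+1)$. Up to the sign these are the required residues. Here
\[
\nu=\sum_{k<j}\bigl(\theta(k-\la'_k-1)+\theta(k-\la'_k)\bigr),\qquad\theta(x)=\delta(x\equiv c\bmod N).
\]

It remains to compare the signs. Let $n^<_{c'}$ be the number of squares of $\la$ of colour $c'$ in the columns $k<j$. Column $k$ contributes to $n^<_{c-1}+n^<_{c+1}$ the amount
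\[
\sum_{x=k-\la'_k}^{k-1}\bigl(\theta(x+1)+\theta(x-1)\bigr)\equiv\theta(k)+\theta(k-1)+\theta(k-\la'_k)+\theta(k-\la'_k-1)\pmod 2 .
\]
Summing over $k<j$ we get $\nu\equiv n^<_{c-1}+n^<_{c+1}+\delta_{c0}+\delta(i\equiv1\bmod N)$. There are $\lfloor i/N\rfloor$ squares of colour $c-1$ above $\s$. Hence
\[
I_1(\mu)-I_1(\la)=n^<_{c+1}+n_{c-1}-n^<_{c-1}-\lfloor i/N\rfloor ,
\]
and $I(\mu)-I(\la)\equiv\nu+n_{c-1}+\delta_{c0}\pmod2$. Since $\la$ and $\mu$ have the same $n_{c-1}$, both formulas follow.
\end{proof}

\subsection{A cyclic vector}
Put $w_n=\sum_{\la\in\Pi_n}\Xi_\la^{-1}J_\la$, and let $w$ be the formal sum of all $w_n$. Then
\begin{equation}\label{eq:eval}
\langle J_\la,gw\rangle=g(\la)\qquad(g\in R).
\end{equation}
Fix a colour $c$. Let $g^\pm(u)\in R[u]$ be obtained from $g$ by the substitution $D_{c,k}\mapsto D_{c,k}\pm u^k$ for all $k$. Write $\Res$ for the coefficient of $u^{-1}$ in the expansion at infinity, that is, for the sum of all finite residues. Proposition \ref{p:res} gives
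\begin{align}
\langle f_c[\varphi]J_\la,gw\rangle&=\pm\Res\ \varphi(u)\,g^+(\la;u)\,G_c(\la;u)^{-1},\label{eq:fres}\\
\langle e_c[\varphi]J_\la,gw\rangle&=\pm\Res\ \varphi(u)\,g^-(\la;u-1)\,G_c(\la;u).\label{eq:eres}
\end{align}

\begin{lemma}\label{l:w}
Each vector $w_n$ belongs to $F_\OO$.
\end{lemma}

\begin{proof}
We use induction on $|n|=\sum n_c$, starting from $w_0=1$. Let $|n|>0$, and consider the ideal $\mathfrak a=\{g\in R_n: gw_n\in F_\OO\}$. Let $g_{c,k}\in R_n$ be the coefficient of $u^{-k-1}$ in $G_c$. By \eqref{eq:eres} with $g=1$ and $\varphi=u^k$, we have $f_c[u^k]w_{n-1_c}=\pm g_{c,k}w_n$. Thus $g_{c,k}\in\mathfrak a$ for all $k\geq0$.

So each $G_c$ is a polynomial in $u$ modulo $\mathfrak a$, and hence so is their product. But \eqref{eq:G} gives
\[
\prod_cG_c(\la;u)=u\prod_{s\in\la}\Bigl(1+\frac{\e_1\e_2}{(u-\chi(s))(u-\chi(s)-1)}\Bigr)=u+|n|\e_1\e_2u^{-1}+O(u^{-2}).
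\]
Therefore $\mathfrak a$ contains the unit $|n|\e_1\e_2$.
\end{proof}

\begin{lemma}\label{l:diag}
For each $n$ there are finitely many $g_k,g'_k\in R_n$ such that
\[
\sum_kg_k(\la)g'_k(\mu)=\delta_{\la\mu}\Xi_\la\qquad(\la,\mu\in\Pi_n).
\]
\end{lemma}

\begin{proof}
Put $V_\la=\sum_{(i,j)\in\la}q_1^{i-1}q_2^{j-1}$, and let the bar invert $q_1$ and $q_2$. We use the identity \cite[Theorem 2.11 and its proof]{NY}
\begin{multline}\label{eq:NY}
\overline V_\mu+q_1q_2V_\la-(1-q_1)(1-q_2)V_\la\overline V_\mu\\
=\sum_{s\in\la}q_1^{-l_\mu(s)}q_2^{a_\la(s)+1}+\sum_{s\in\mu}q_1^{l_\la(s)+1}q_2^{-a_\mu(s)} .
\end{multline}
To each monomial $q_1^xq_2^y$ on the right with $x\equiv y\bmod N$ attach the element $x\e_1+y\e_2$ of $\OO$. Let $E(\la,\mu)$ be the product of these elements. The left-hand side shows that their number depends only on $n$. It also shows that their power sums belong to $R_n\otimes_\OO R_n$. By Newton's formulas $E$ belongs to it as well.

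For $\mu=\la$, formula \eqref{eq:xi} gives $E(\la,\la)=(-1)^p\Xi_\la$, where $2p$ is the number of factors. For $\mu\neq\la$ take the least $i$ with $\mu_i>\la_i$. The square $s=(i,\mu_i)$ has $a_\mu(s)=0$ and $l_\la(s)=-1$. It contributes the monomial $1$, so $E(\la,\mu)=0$.
\end{proof}

\begin{thm}\label{t:free}
The $R_n$-module $\OO\otimes F_n$ is free of rank one with generator $w_n$. It contains $J_\la$ for every $\la\in\Pi_n$.
\end{thm}

\begin{proof}
For all $v\in\C(\kappa)\otimes F_n$ we have
\[
v=\sum_k\langle v,g'_kw_n\rangle\,g_kw_n ,
\]
because for $v=J_\mu$ this follows from \eqref{eq:eval} and Lemma \ref{l:diag}. By Lemmas \ref{l:R} and \ref{l:w} the vectors $g_kw_n$ and $g'_kw_n$ lie in $F_\OO$. The coefficients belong to $\OO$ both when $v\in F_\OO$ and when $v=J_\mu$. Finally, $gw_n=0$ implies $g=0$ in $R_n$ by \eqref{eq:eval}.
\end{proof}

\section{Eigenvectors of the algebra $A(\gl_N)$}

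From now on, except in Section \ref{sec:exc}, we fix a non-exceptional number $\kappa_0$. The vectors $J_\la,w_n$, the heights and the functions $G_c$ are evaluated at $\kappa_0$ unless we say otherwise. Let $\OO_0$ be the localization of $\OO$ at $\kappa_0$.

\begin{df}
Two partitions are {\em isospectral} if there is a bijection between their squares which preserves colours and heights. The equivalence classes are called {\em spectral classes}.
\end{df}

Thus $\la$ and $\mu$ are isospectral if and only if $g(\la)=g(\mu)$ at $\kappa_0$ for all $g\in R$. Put
\[
o(\la)=\#\{s\in\la:\ N\mid h_\la(s),\ \ \kappa_0h_\la(s)=-N(l_\la(s)+1)\}.
\]

\begin{thm}\label{t:eigen}\mbox{}

{\em (i)} The vector $J_\la$ is non-zero, and $J_\la=J_\mu$ if and only if $\la$ and $\mu$ are isospectral. The function $P_\la$ has a pole of order exactly $o(\la)$ at $\kappa_0$.

{\em (ii)} We have $F=\bigoplus_HF_H$, where $H$ runs over the spectral classes and $F_H$ is a generalized eigenspace of $A$ of dimension $|H|$. It is the regular representation of the image of $A$ in $\End F_H$.

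{\em (iii)} Up to a factor, the only eigenvector of $A$ in $F_H$ is $J_H:=J_\la$, $\la\in H$.
\end{thm}

\begin{proof}
By Theorem \ref{t:free} the vectors $gw_n$ span $F_n$. The form is non-degenerate, so \eqref{eq:eval} proves the first sentence of (i). The second follows because $\xi_\la$ has a zero of order $o(\la)$.

Choose $g\in R_n$ whose values at $\kappa_0$ separate the spectral classes in $\Pi_n$. The polynomials $\prod_{\la\in H}(X-g(\la))$ are pairwise coprime over $\OO_0$. By the Chinese remainder theorem the characteristic function $1_H$ lies in $\OO_0\otimes R_n$. It acts on $\OO_0\otimes F_n$ as a projection of rank $|H|$. For each $g'\in R$ its image is annihilated by $\prod_{\la\in H}(g'-g'(\la))$. So $1_H$ specializes to the projection onto a generalized eigenspace $F_H$. This space is generated over $A$ by $1_Hw_n$, which proves (ii).

The algebra $A$ is self-adjoint, so the form is non-degenerate on $F_H$. The eigenvectors in $F_H$ form the orthogonal complement of $\mathfrak p F_H$, where $\mathfrak p\subset A$ is the maximal ideal corresponding to $H$. Since $F_H$ is cyclic, $\mathfrak pF_H$ has codimension one. This proves (iii).
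\end{proof}

By \eqref{eq:G} the function $G_c(\la;u)$ depends only on the class $H$ of $\la$, and we write $G_c(H;u)$. Let $c\neq0$ and $\la\in H$. If $z$ is a zero of $G_c(H;u)$, then $\la$ has an addable square $\s$ of colour $c$ and height $z$; let $H'$ be the class of $\la\cup\s$. If $z$ is a pole, then $\la$ has a removable square $\s$ of colour $c$ and height $z-1$; let $H'$ be the class of $\la\setminus\s$. In either case we write $H\to H'$.

\begin{lemma}\label{l:move}
If $H\to H'$, then $J_{H'}=f_c[\varphi]J_H$ in the first case and $J_{H'}=e_c[\varphi]J_H$ in the second, for a suitable $\varphi\in\C[u]$. If $G_c(H;u)$ is a polynomial, then $e_cJ_H=0$.
\end{lemma}

\begin{proof}
The identities \eqref{eq:fres} and \eqref{eq:eres} hold over $\OO$, so they specialize to $\kappa_0$. Let $z$ be a zero. Let $\varphi$ be the numerator of $G_c(H;u)$, written in lowest terms, divided by $u-z$. Then the only pole of $\varphi/G_c$ is a simple pole at $z$. After rescaling $\varphi$, formula \eqref{eq:fres} reads
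\[
\langle f_c[\varphi]J_\la,gw\rangle=g^+(\la;z)=\langle J_{\la\cup\s},gw\rangle\qquad(g\in R).
\]
Hence $f_c[\varphi]J_\la=J_{\la\cup\s}$. A pole is treated in the same way by means of \eqref{eq:eres}. If $G_c$ is a polynomial, the right-hand side of \eqref{eq:eres} vanishes.
\end{proof}

\section{Submodules generated by singular vectors}

Call a spectral class $H$ {\em dominant} if $G_c(H;u)$ is a polynomial for $c=1,\dots,N-1$. In this case attach to each zero $z$ of each of these polynomials, counted with multiplicity, the module $V_{(1^c)}(z+\kappa_0c/N+c-1)$. We refer to these modules and their segments as those of $H$.

\begin{thm}\label{t:weyl}
The vector $J_H$ is singular if and only if $H$ is dominant. In this case $W_H:=YJ_H$ is the Weyl module, that is, the suitably ordered tensor product of the fundamental modules of $H$.
\end{thm}

\begin{proof}
The first statement follows from Lemmas \ref{l:move} and \ref{l:tri}. Let $H$ be dominant. The Drinfeld polynomials $\mathsf P_c$ of $J_H$ are defined by
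\[
\frac{A_{c+1}(u)A_{c-1}(u-1)}{A_c(u)A_c(u-1)}J_H=\frac{\mathsf P_c(u-1)}{\mathsf P_c(u)}J_H .
\]
Comparing \eqref{eq:eig} with \eqref{eq:G} we get $\mathsf P_c(u)=\pm G_c(H;-u-\kappa_0c/N)$. The module $U=YJ_H$ is finite-dimensional because $Y$ preserves $n_0$. So it is a quotient of the stated Weyl module. The $\ssl_N$-weight $\varpi$ of $J_H$ is dominant and lies in the root lattice. By Proposition \ref{p:known} it suffices to prove $\dim U=\dim W(\varpi)$.

Filter $U$ by $U_k=Y_{\leq k}J_H$. By Lemma \ref{l:tri}, $\gr U$ is a graded quotient of $W(\varpi)$. Put $d=\frac12(\varpi,\varpi)$. By Proposition \ref{p:known}(i), $W(\varpi)$ is zero in degrees greater than $d$, and its part of degree $d$ is the highest weight line of the basic module. Every non-zero submodule of $W(\varpi)$ contains this line. Indeed, it contains a vector annihilated by $\mathfrak n^+\oplus t\,\ssl_N[t]$, and the basic module is irreducible. So if $\dim U<\dim W(\varpi)$, then $U=U_{d-1}$. We exclude this by proving two claims.

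\smallskip
(a) {\em The module $U$ contains a vector $J_{H'}$ of $\ssl_N$-weight zero.} The weight $\varpi$ is a sum of simple roots. Suppose $J_{H'}\in U$ has weight $\varpi'=\sum x_c\alpha_c\neq0$ with integers $x_c\geq0$. Since $(\varpi',\varpi')>0$, there is $c$ with $x_c>0$ and $(\varpi',\alpha_c)>0$. Then $G_c(H';u)$ has positive degree, so it has a zero. Lemma \ref{l:move} gives a vector $J_{H''}\in U$ of weight $\varpi'-\alpha_c$. Repeating this step we reach weight zero.

\smallskip
(b) {\em Every vector of weight zero in $U_{d-1}$ is orthogonal to $w$.} Let $F_n$ have weight $\varpi'$, and let $g\in R$. By \eqref{eq:fres} and \eqref{eq:Gexp}, the adjoint of $f_c[u^k]$ maps $gw_{n+1_c}$ to $g'w_n$, where $g'\in R$ and
\[
\deg g'\leq\deg g+k+1-(\varpi',\alpha_c).
\]
Note that $(\varpi',\alpha_c)-1=\frac12(\varpi',\varpi')-\frac12(\varpi'-\alpha_c,\varpi'-\alpha_c)$. Take a vector \eqref{eq:mono} of weight zero with $v=J_H$, and pair it with $w$. Moving the operators one by one to the second argument, we obtain $\langle J_H,gw\rangle$ with $\deg g\leq k_1+\dots+k_r-d$. If $k_1+\dots+k_r<d$, then $g=0$.

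\smallskip
Since $\langle J_{H'},w\rangle=1$, claims (a) and (b) show that $U\neq U_{d-1}$.
\end{proof}

For a coordinate configuration $m$ consider the lattice
\[
F_\OO(m)=F_\OO\cap\bigoplus_{\la\in m}\C(\kappa)P_\la .
\]
It is a direct summand of $F_\OO$ as an $\OO$-module, and it is $Y$-invariant by (U4). Its fibre $W(m)\subset F$ at $\kappa_0$ is the limit of Uglov's submodule $F(m)$ as $\kappa\to\kappa_0$. It has dimension $|m|$.

\begin{cor}\label{c:limit}
The module $W(m)$ is generated by $J_{\la(m)}$ and contains $J_\la$ for every $\la\in m$. It is isomorphic to the tensor product \eqref{eq:uglov} at $\kappa_0$, with the factors taken in a suitable order.
\end{cor}

\begin{proof}
By Theorem \ref{t:free}, $J_\la\in W(m)$ for $\la\in m$. The partition $\la(m)$ has no removable squares of non-zero colour, so its class is dominant for every $\kappa_0$. Its Drinfeld polynomials depend polynomially on $\kappa_0$, and for $\kappa_0>0$ they are those of \eqref{eq:uglov}. Hence they are those of \eqref{eq:uglov} for all $\kappa_0$. By Theorem \ref{t:weyl}, the submodule $YJ_{\la(m)}$ of $W(m)$ has dimension $|m|$.
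\end{proof}

\begin{cor}\label{c:simple}
The irreducible submodules of $F$ are precisely the modules $W_H$, where $H$ is dominant and no two of its segments are in special position. They are pairwise non-isomorphic.
\end{cor}

\begin{proof}
An irreducible submodule is generated by a singular eigenvector of $A$. By Theorem \ref{t:eigen} this is a multiple of some $J_H$. Now apply Theorem \ref{t:weyl} and Proposition \ref{p:known}(iii). Different classes $H$ give different highest weights.
\end{proof}

\section{Decomposition of the Fock space into indecomposable submodules}

\subsection{Linkage classes}

\begin{df}
{\em Linkage} is the smallest equivalence relation on partitions for which every spectral class and every coordinate configuration lies in one equivalence class. For a linkage class $C$ put $F_C=\bigoplus_{H\subset C}F_H$.
\end{df}

This agrees with the definition in the introduction. The number $n_0$ is constant on $C$, so $C$ is finite, and $\dim F_C=|C|$.

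\begin{thm}\label{t:main}
Let $\kappa_0\in\C\setminus\{0,-N\}$.

{\em (i)} Each $F_C$ is an indecomposable $Y(\gl_N)$-submodule, and
\[
F=\bigoplus_CF_C .
\]
Every direct summand of the $Y(\gl_N)$-module $F$ is a sum of some of the $F_C$.

{\em (ii)} There are no non-zero homomorphisms $F_C\to F_{C'}$ for $C\neq C'$. The algebra $\End_YF_C$ is commutative and local.

{\em (iii)} The module $F_C$ has the same composition factors, with multiplicities, as the direct sum of the tensor products \eqref{eq:uglov} over all configurations $m\subset C$. It is irreducible if and only if $C$ is a single configuration.

{\em (iv)} The socle of $F_C$ is $\bigoplus W_H$, summed over the dominant classes $H\subset C$ with no two segments in special position. The head of $F_C$ is isomorphic to its socle.
\end{thm}

\begin{proof}
(i) The function $1_C=\sum_{H\subset C}1_H$ is constant on configurations. By (U4) it commutes with $Y$ on $\OO_0\otimes F$. So its specialization, the projection onto $F_C$, commutes with $Y$.

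Let $F=U\oplus U'$ be a decomposition into submodules. Then $F_H=(U\cap F_H)\oplus(U'\cap F_H)$, and each non-zero part contains an eigenvector of $A$. By Theorem \ref{t:eigen}(iii), $F_H$ lies entirely in $U$ or entirely in $U'$. By Corollary \ref{c:limit}, all the $J_\la$ with $\la$ in one configuration $m$ lie in the summand which contains $J_{\la(m)}$. Hence all the $F_H$ with $H\subset C$ lie in the same summand. This proves (i).

(ii) A homomorphism commutes with $A$, so it maps each $F_H$ into itself. By Theorem \ref{t:eigen}(ii) it acts there as an element of $A$. So $\End_YF_C$ is commutative, and it is local by (i).

(iii) The spaces $1_C(\OO_0\otimes F)$ and $\bigoplus_{m\subset C}\OO_0\otimes_\OO F_\OO(m)$ are two $Y$-invariant lattices in the same $\C(\kappa)$-space. Thus every element of $Y$ has the same trace on $F_C$ and on $\bigoplus_{m\subset C}W(m)$. So these modules have the same composition factors.

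In particular $F_C$ is reducible if $C$ contains two configurations. If $C=m$, then $F_C=W(m)$ is generated by $J_{\la(m)}$, which spans its highest weight space. A proper submodule is orthogonal to this vector. By contravariance it is orthogonal to all of $F_C$, so it is zero.

(iv) The socle is given by Corollary \ref{c:simple}. The form identifies $F_C$ with its contravariant dual. So the head is dual to the socle, and an irreducible module is isomorphic to its contravariant dual.
\end{proof}

\begin{rmk}
If $\la\neq\mu$ are isospectral, then $\Xi_\la=\langle J_\la,J_\mu\rangle=0$ at $\kappa_0$. By \eqref{eq:xi} this forces $\kappa_0$ to be resonant. At the other values the linkage classes are the configurations, and Theorem \ref{t:main} takes the form of Uglov's theorem.
\end{rmk}

\begin{eg}\label{ex:P2}
Let $N=2$, $\beta=-1$ and $n_0=2$. There are three configurations, with $\la(m)=(3)$, $(2,2)$, $(1^3)$ and with $4$, $1$, $4$ elements. The spectral classes are
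\[
\{(3),(1^3)\},\quad\{(4),(1^4)\},\quad\{(3,1),(2,2),(2,1,1)\},\quad\{(4,1),(2,1^3)\}.
\]
All nine partitions are linked, so they give one indecomposable module of dimension $9$. The limits of the two four-dimensional components coincide. They contain the limit of the third component, which is the socle. It is spanned by $J_{(2,2)}=s_{(1^4)}-s_{(2,1,1)}$.
\end{eg}

\begin{eg}\label{ex:centre}
Let $N\geq4$ be even and $\beta=-2/N$, so that $\chi(i,j)=(i+j-2)/2$. Let $m$ and $m'$ be the configurations of $(2N+1)$ and $(1^{2N+1})$. In both, the squares of colour $0$ have heights $0$, $N/2$, $N$. So the quantum determinant has the same eigenvalue on $W(m)$ and $W(m')$.

A partition with these heights in colour $0$ does not contain the square $(2,2)$. It is therefore a hook, and it belongs to $m$ or $m'$. Each partition in $m$ has a square of colour $1$ and height $(N+1)/2$, and none in $m'$ does. Thus $m$ and $m'$ are different linkage classes, and the centre of $Y$ does not separate the two summands.
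\end{eg}

\subsection{The exceptional values}\label{sec:exc}
At $\kappa=0$ and $\kappa=-N$ the functions $P_\la$ form a basis of $F$ by (U2). So $F=\bigoplus_mF(m)$, with $F(m)$ spanned by the $P_\la$, $\la\in m$. For $\kappa=0$ this decomposition is noted in \cite[Section 11.4]{U}. The next statement completes the list of values.

\begin{prop}\label{p:exc}
For $\kappa\in\{0,-N\}$ each $F(m)$ is indecomposable.
\end{prop}

\begin{proof}
The height of $(i,j)$ is $i-1$ for $\kappa=0$ and $j-1$ for $\kappa=-N$. The factor $B_0$ in \eqref{eq:eig} is constant on $m$. So the eigenvalues of $A$ determine the number of squares of each colour in each row, respectively column, and hence separate the elements of $m$. Thus every submodule of $F(m)$ is spanned by some of the $P_\la$.

Let $\mu\in m$ be different from $\la(m)$. It suffices to find $\s\in\Rem_c(\mu)$ with $c\neq0$ for which one of the numbers \eqref{eq:pieri} is non-zero, where $\la=\mu\setminus\s$.

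For $\kappa=0$ let $\s=(i,j)$ be the topmost removable square of non-zero colour. The factor $b(s)$ is finite and non-zero unless $l(s)=0$ and $N\mid h(s)$. In the first product \eqref{eq:pieri} this can happen only for $b_\la(i-1,j)$. In that case $(i-1,\la_{i-1})$ would be a removable square of $\mu$ of colour $c$, contrary to the choice of $\s$.

For $\kappa=-N$ the factor $b(s)$ is finite and non-zero unless $a(s)=0$ and $N\mid h(s)$. The transposed argument applies to the second product, with $\s$ the leftmost removable square of non-zero colour.
\end{proof}

\section{Jordan blocks and Hilbert schemes}

In this section $\kappa_0$ is resonant, so that $\e_1,\e_2$ are positive rational numbers at $\kappa_0$. Grade $S=\C[x,y]$ by giving $x^{i-1}y^{j-1}$ the colour and the height of the square $(i,j)$. Homogeneous ideals are the ideals stable under a closed subgroup $\Gamma$ of the torus $T=(\C^*)^2$.

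For a spectral class $H$ let $Z_H$ be the variety of homogeneous ideals $I$ such that $S/I$ has the graded dimension prescribed by $H$. It is open and closed in the $\Gamma$-fixed locus of the Hilbert scheme of points of $\C^2$, so it is smooth. It is projective because the heights of $x$ and $y$ are positive. Its $T$-fixed points are the monomial ideals $I_\la$ with $\la\in H$. Let $\mathcal V$ be the bundle with fibre $S/I$, and let $\mathcal V_c$ be its part of colour $c$.

\subsection{Generalized eigenspaces}

\begin{thm}\label{t:jordan}\mbox{}

{\em (i)} The image of $A$ in $\End F_H$ is isomorphic to $H^*(Z_H,\C)$. The nilpotent part of $D_{c,1}$ corresponds to $c_1(\mathcal V_c)$.

{\em (ii)} Let $\beta_k$ be the number of $\la\in H$ for which $P_\la$ has a pole of order $k$ at $\kappa_0$, and let $r$ be the largest such order. On $F_H$ the operator $\sum_cD_{c,1}$ has $\beta_k-\beta_{k-1}$ Jordan blocks of size $r-2k+1$ for $0\leq k\leq r/2$, and no others.
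\end{thm}

\begin{proof}
The subgroup $T_1=\{(q,q^{-1})\}$ together with $\Gamma$ generates $T$. So its fixed points on $Z_H$ are the $I_\la$. Identify its equivariant parameter with $\epsilon=(\kappa-\kappa_0)/N$, and put $\mathcal B=\OO_0\otimes_{\C[\epsilon]}H^*_{T_1}(Z_H)$. This is a ring of functions $H\to\OO_0$, and $\mathcal B/\epsilon\mathcal B=H^*(Z_H)$.

For a $T$-character $q_1^aq_2^b$, the element $a\e_1+b\e_2$ of $\OO$ is its value at $\kappa_0$ plus the $T_1$-weight $(a-b)\epsilon$. Hence $D_{c,k}$ is the class $\sum(z+\zeta)^k$. Here $\zeta$ runs over the equivariant Chern roots of the homogeneous components of $\mathcal V_c$, and $z$ is the height of the component. Thus $R_H:=1_H(\OO_0\otimes R_n)$ is contained in $\mathcal B$.

The character of the cotangent space to the Hilbert scheme at $I_\la$ is \eqref{eq:NY} with $\mu=\la$; see \cite[Theorem 2.11]{NY}. The colour $0$ part of the cotangent bundle, restricted to $Z_H$, is the sum of $T^*Z_H$ and of components of non-zero height. So $\Xi_\la$ is the equivariant Euler class of $T_{I_\la}Z_H$ times the value at $\la$ of a unit of $\mathcal B$. The localization formula now gives $\sum_{\mu\in H}g(\mu)/\Xi_\mu\in\OO_0$ for all $g\in\mathcal B$. By Lemma \ref{l:diag},
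\[
g=\sum_k\Bigl(\sum_{\mu\in H}\frac{g'_k(\mu)g(\mu)}{\Xi_\mu}\Bigr)1_Hg_k\in R_H .
\]
So $R_H=\mathcal B$, and (i) follows from Theorem \ref{t:free}. As this algebra is local, $Z_H$ is connected and hence irreducible. This last fact is due to Evain \cite{Ev} and Maclagan and Smith \cite{MS}.

The $T_1$-weights of $T^*_{I_\la}Z_H$ are those of the factors $\xi_\la(s)$ and $-\xi'_\la(s)$ which vanish at $\kappa_0$. By \eqref{eq:xi} they equal $h_\la(s)\epsilon$ and $-h_\la(s)\epsilon$ respectively. So exactly $o(\la)$ of them are positive. The Bia{\l}ynicki-Birula decomposition gives $\dim H^{2k}(Z_H)=\beta_k$ and $\dim Z_H=r$. The class $c_1(\mathcal V)$ is ample, being induced by an embedding of $Z_H$ into a Grassmannian. Now (ii) is the hard Lefschetz theorem.
\end{proof}

\subsection{Summands and irreducible submodules}
The colour $0$ part $S_0=\C[x^N,xy,y^N]$ of $S$ is the coordinate ring of $\C^2/\Z_N$. Let $X_d$ be the projective variety of homogeneous ideals of colength $d$ in $S_0$. Its $T$-fixed points correspond to the configurations with $n_0=d$. For a class $H$ with $n_0=d$ let $X_H$ be the image of the morphism
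\[
\pi:Z_H\to X_d,\qquad I\mapsto I\cap S_0 .
\]
Put $X_C=\bigcup_{H\subset C}X_H$.

By the eigenvalue formula of \cite[Section 3]{U}, the Sutherland Hamiltonian is $-2\beta D_{0,1}$ plus a function of $n_0$.

\begin{thm}\label{t:hilb}\mbox{}

{\em (i)} The $X_C$ with $n_0=d$ are the connected components of $X_d$.

{\em (ii)} The map $W_H\mapsto X_H$ is a bijection between the irreducible submodules of $F_C$ and the irreducible components of $X_C$.

{\em (iii)} The largest Jordan block of $D_{0,1}$ on $F_C$ has size $1+\dim X_C$. In particular, $F_C$ is irreducible if and only if the Hamiltonian is diagonalizable on it.
\end{thm}

\begin{proof}
(i) The sets $X_H$ are closed, irreducible and $T$-stable. They cover $X_d$, since $K=\pi(KS)$ for $K\in X_d$. If $X_H$ meets $X_{H'}$, then by Borel's theorem the intersection contains a $T$-fixed point, and so do the two fibres over that point. Thus $X_H$ meets $X_{H'}$ if and only if some $\la\in H$ and $\mu\in H'$ have the same configuration. This proves (i).

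(iii) The class $c_1(\mathcal V_0)$ is the pull-back of an ample class on $X_d$. So its $k$th power is non-zero in $H^*(Z_H)$ exactly when $k\leq\dim X_H$. Apply Theorem \ref{t:jordan}(i). For the last statement, note that the connected projective $T$-variety $X_C$ is a point if and only if it has just one fixed point, and use Theorem \ref{t:main}(iii).

(ii) Let $I\in Z_H$. Its minimal free resolution and \eqref{eq:G} give
\begin{equation}\label{eq:betti}
G_c(H;u)=\prod_z(u-z)\prod_{z'}(u-z'-1)^{-1}.
\end{equation}
Here $z$ runs over the heights of the minimal generators of $I$ of colour $c$, and $z'$ over the heights in the colour $c$ part of the socle of $S/I$. Among the homogeneous ideals with the same colour $0$ part as $I$ there is a largest one, $I^+$. We have $I=I^+$ if and only if the socle of $S/I$ has no part of non-zero colour. We need three observations.

\smallskip
(a) {\em If $H\to H'$, then $X_H\subset X_{H'}$.} By \eqref{eq:betti}, every $I\in Z_H$ has a minimal generator or a socle element of the relevant colour and height. Passing to a subideal or a larger ideal which differs from $I$ by this element, we get a point of $Z_{H'}$ with the same image under $\pi$.

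\smallskip
(b) {\em If $I\in Z_{H'}$ and $I^+\in Z_H$, then there is a chain $H\to\dots\to H'$ in which squares are only added.} Suppose $I\neq I^+$. Choose a homogeneous socle element $v$ of $S/I$ of non-zero colour $c$ and of least possible height $z$. It is a minimal generator of $I''=I+\C v$. Let $H''$ be the class of $I''$. Suppose $v'$ is a socle element of $S/I''$ of colour $c$ and height $z-1$. Then $xv'$ and $yv'$ have colours different from $c$, so they lie in $I$. This contradicts the choice of $z$. By \eqref{eq:betti}, $z$ is therefore a zero of $G_c(H'';u)$, and $H''\to H'$. Now use induction on $\dim I^+/I$.

\smallskip
(c) {\em If $H$ is dominant, then $I=I^+$ on a dense open subset of $Z_H$.} The condition is open. Take $I\in Z_H$ with the fewest generators. Suppose a minimal generator and a minimal syzygy have the same colour and height. Replace the corresponding zero entry of the Hilbert--Burch matrix by a small non-zero constant. The maximal minors then generate a homogeneous ideal which still has finite colength. By the Hilbert--Burch theorem it lies in $Z_H$, and it has fewer generators, a contradiction. So there is no cancellation in \eqref{eq:betti} for $I$. Dominance then gives $I=I^+$.

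\smallskip
By (c) the varieties $X_H$ are distinct for distinct dominant $H$. Removing squares and using (a), we see that every $X_{H'}$ lies in some $X_H$ with $H$ dominant. It remains to show, for dominant $H$, that $W_H$ is reducible if and only if $X_H\subset X_{H'}$ for some dominant $H'\neq H$.

Suppose $X_H\subset X_{H'}$. By (c) and (b) there is a chain from $H$ to $H'$ in which squares are added. By Lemma \ref{l:move}, $W_H$ contains the singular vector $J_{H'}$ of lower weight, so it is reducible.

Conversely, suppose two segments of $H$ are in special position. In terms of the corresponding zeros $z$ of $G_c$ and $z'$ of $G_{c'}$, taken in a suitable order, this means that
\[
c'=c-k+k',\qquad z'=z+k\e_1+k'\e_2,\qquad 1\leq k\leq c,\quad1\leq k'\leq N-c .
\]
Consider a rectangle with $k$ rows and $k'$ columns whose top left square has colour $c$ and height $z$. Its diagonals have distinct non-zero colours. Add its squares to $H$ one at a time, row by row.

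By \eqref{eq:G}, after a subdiagram $\nu$ has been added, the factor $u-z$ of $G_c$ has been replaced by the zeros and poles attached to the addable and removable squares of $\nu$. The next square lies on a diagonal which contains no removable square of $\nu$. So its height is a zero of the function of its colour, and each step is an arrow $\to$. When the rectangle is complete, its only pole cancels against the zero $z'$. We arrive at a dominant class $H'\neq H$, and $X_H\subset X_{H'}$ by (a).
\end{proof}

\begin{eg}
In Example \ref{ex:P2} the variety $X_2$ is the projective plane of codimension one subspaces of $\langle x^2,xy,y^2\rangle$. The functions $P_{(2,1,1)}$, $P_{(2,2)}$, $P_{(3,1)}$ have poles of orders $0$, $1$, $2$, and the Hamiltonian has a Jordan block of size $3$. In Example \ref{ex:centre} the two components are isolated points of $X_3$.
\end{eg}

\end{document}
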